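# Topological Conway moonshine for K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We refine the topological elliptic genus of a K3 surface to a class in twisted $Spin(20)$-equivariant Topological Modular Forms. Restriction gives an equivariant class for every four-plane preserving subgroup of Conway's group, with the Duncan–Mack-Crane twined genera as characters. The $Spin(20)$ statement assumes one case of the conjectural equivariant sigma orientation; its $SU(10)$ version does not. We also prove, unconditionally, that no such refinement exists for $Spin(n)$ with $n>20$.

## 1. Introduction

The elliptic genus of a K3 surface is the weak Jacobi form $2\phi_{0,1}=2y+20+2y^{-1}+O(q)$. According to Gaberdiel–Hohenegger–Volpato [GHV], the supersymmetry preserving symmetry group of a K3 sigma model is a subgroup of Conway's group $Co_0\subset SO(24)$ fixing a four-plane pointwise. Duncan and Mack-Crane [DM] attached a twined genus to each element of such a group. Their functions are the specializations of

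$$\Phi(\tau,z,x)=\frac1{2\eta^{12}}\sum_{i=1}^4(-1)^{i+1}\theta_i(z)^2\,\Theta_i(x),\qquad \Theta_i(x)=\prod_{j=1}^{10}\theta_i(x_j),\tag{1.1}$$

where $x$ is a coordinate on the maximal torus of $Spin(20)$.

Lin and Yamashita [LY] lifted $2\phi_{0,1}$ to a class $[K3]\in\pi_4\mathrm{TJF}_2\simeq\pi_4\mathrm{TEJF}_2$ in Topological Jacobi Forms. The Segal–Stolz–Teichner proposal predicts that $[K3]$ has a twisted equivariant refinement for the symmetry group of every K3 sigma model. Ooguri and Yamashita [OY] recently constructed such refinements for Gepner models.

Our main construction treats all four-plane preserving groups at once. The mark † is explained at the end of this introduction.

**Theorem 1.1.** *There is a $\mathrm{TMF}$-module map*
$$\rho\colon \mathrm{TMF}[20\sigma]^{O(1)}\longrightarrow \mathrm{TJF}_2[-4]$$
*sending the Euler class $\chi(20\sigma)$ to $[K3]$. It produces classes*

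1. *$\mathcal K_{SU}\in\pi_4\big(\mathrm{TJF}_2\otimes\mathrm{TMF}[\overline V_{20}]^{SU(10)}\big)$,*
2. † *$\mathcal K\in\pi_4\big(\mathrm{TJF}_2\otimes\mathrm{TMF}[\overline V_{20}]^{Spin(20)}\big)$,*

*each with underlying class $[K3]$ and character $\Phi$.*

**Corollary 1.2.**† *For every $G\subset Co_0$ fixing a four-plane pointwise, $[K3]$ has a genuinely $G$-equivariant refinement, twisted by the reduced Leech representation, whose twined genera are those of [DM].*

**Theorem 1.3.** *For $n\ge21$, no class in $\pi_4\big(\mathrm{TJF}_2\otimes\mathrm{TMF}[\overline V_n]^{Spin(n)}\big)$ has underlying class $[K3]$.*

These statements do not follow formally from (1.1), for two reasons.

1. The natural source of (1.1) is the theory of 24 fermions with their sign symmetry gauged. It gives a class of degree $-20$, with character $\Phi/\Delta$. One cannot simply multiply by $\Delta$, because $k\Delta$ lifts to $\pi_{24}\mathrm{TMF}$ only when $24\mid k$. We show that the multiplication becomes possible if one gives up a second circle acting on the four-plane.
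2. After inverting 2, the integrality obstruction behind Theorem 1.3 disappears. The bound 20 comes from the prime 2. The same argument shows that the orientation-dependent $\theta_1$-term of (1.1) cannot be removed.

The relation between gauged fermions and $24\Delta^{\pm1}$ is due to Gaiotto and Johnson-Freyd [GJF]. The passage from the Conway module to a K3 theory is the *reflection* of [CDR, TW], and Lemma 3.1 can be regarded as a topological substitute for it. Theorem 1.3 shows that this route does not reach the full Mathieu group $M_{24}$ through its 23-dimensional representation. We prove nothing about topological Mathieu moonshine [JF].

Section 2 collects the inputs. Section 3 defines $\rho$ and $\mathcal K$, and Section 4 computes their characters. Section 5 contains Corollary 1.2, a characterization of $\Phi$, and Theorem 1.3.

We end with the logical status of the results. **Statements marked † are conditional.** They assume the equivariant sigma orientation conjectured in [LY], for the single group $O(1)\times Spin(20)$, and we do not prove this conjecture. The other existence statements use only the foundations on which the unconditional results of [LY] rest. Two of these, Fact 2.2 and the Künneth formula for nonabelian groups, are quoted there from forthcoming papers. Theorem 1.3 follows from a self-contained statement about integral Jacobi forms.

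### 1.1. Notations and conventions

1. We write $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$ and $\Delta=\eta^{24}$. The $\theta_i$ are Jacobi's theta functions, and
$$a(z)=\frac{i\theta_1(z)}{\eta^3}=(y^{1/2}-y^{-1/2})\prod_{m\ge1}\frac{(1-q^my)(1-q^my^{-1})}{(1-q^m)^2}.$$
For $\lambda,\mu\in\mathbb Z$ we have
$$a(z)=(-1)^{\lambda+\mu}q^{\lambda^2/2}y^{\lambda}\,a(z+\lambda\tau+\mu).\tag{1.2}$$
2. For a virtual representation $U$ of $G$, $\mathrm{TMF}[U]^G$ is the genuine fixed point spectrum of $\mathrm{TMF}\wedge S^U$, and $\overline U=U-\dim U$. An actual representation has an Euler class $\chi(U)\in\pi_0\mathrm{TMF}[U]^G$. Tensor products of modules are over $\mathrm{TMF}$.
3. We write $\sigma$ for the sign representation of $O(1)$, and $V_n$ for the vector representation of $Spin(n)$.
4. A character $\ell$ of a torus is written additively, and $L_\ell$ is its complex line. Thus $\mathrm{TJF}_k=\mathrm{TMF}[kL_z]^{U(1)}$.
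5. The maximal torus of both $Spin(20)$ and $Spin(21)$ is $T=\mathbb R^{10}/D_{10}$. The function $s=\frac12\sum x_j$ is a character of $T$.

## 2. Preliminaries

### 2.1. Equivariant TMF and characters

Let $E=\mathbb C/(\mathbb Z\tau+\mathbb Z)$, and let $\mathcal A\simeq\mathcal O(e)$ be the line bundle whose sections transform like $a$. A virtual representation $U=\sum\pm L_\ell$ of a torus has a line bundle $\mathcal A(U)=\bigotimes(\ell^*\mathcal A)^{\pm1}$ and an *index* $\sum\pm\ell^2$.

**Fact 2.1** ([GM], [BM], [LY, Section 2 and Appendix A]).

1. For representations $U$ of $G$ and $U'$ of $H$, we have $\mathrm{TMF}[U+U']^{G\times H}\simeq\mathrm{TMF}[U]^G\otimes\mathrm{TMF}[U']^H$.
2. The unit and the transfer from the trivial group give $\mathrm{TMF}\oplus\mathrm{TMF}[1]\simeq\mathrm{TMF}^{U(1)}$.
3. We have $\mathrm{TJF}_2\simeq\mathrm{TMF}\wedge C\nu$. The bottom cell is $\chi(2L_z)$, and the projection to the top cell is restriction to the trivial group.
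4. For a torus $T'$, a class in $\pi_{2m}\mathrm{TMF}[U]^{T'}$ has a *character*. It is a weakly holomorphic Jacobi form of weight $m-\dim_{\mathbb C}U$, with values in $\mathcal A(U)$ and integral Fourier coefficients. Characters commute with products and restrictions, and $\chi(L_\ell)$ has character $a(\ell)$. On $\pi_*\mathrm{TJF}_2$ the character map is rationally injective.

For a simply connected group, the character is that of the restriction to a maximal torus. It is Weyl invariant.

We also need the subgroup $O(1)\times T'$ of $U(1)\times T'$. Let $w$ be the coordinate of $U(1)$, and let $U$ be a virtual representation of $U(1)\times T'$. An even degree class in $\mathrm{TMF}[U]^{O(1)\times T'}$ gives a section of $\mathcal A(U)$ over the locus $w\in E[2]$. We record it by its values at the four points
$$w_{\lambda\mu}=(\lambda\tau+\mu)/2,\qquad\lambda,\mu\in\{0,1\}.$$

These values depend on $U$, and not only on its restriction to $O(1)\times T'$. The lines $L_{2w+\ell}$ and $L_\ell$ have the same restriction, and their bundles over this locus are identified by (1.2). Hence:

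> **(R)** Replacing a summand $\pm L_{2w+\ell}$ of $U$ by $\pm L_\ell$ multiplies the value at $w_{\lambda\mu}$ by $\big((-1)^{\lambda+\mu}q^{\lambda^2/2}e^{2\pi i\lambda\ell}\big)^{\pm1}$.

### 2.2. The sigma orientation

**Fact 2.2** ([LY, Sections 2.3 and 5]). Let $G$ be a product of tori and special unitary groups. A string structure on a virtual representation $\Theta$ of dimension zero gives an equivalence $\mathrm{TMF}[\Theta]\simeq\mathrm{TMF}$ of $G$-spectra. It is natural in $G$, additive in $\Theta$, and acts as the identity on characters.

For a torus, a virtual complex representation of index zero has a unique string structure inducing its complex orientation. Indeed, the cohomology of the classifying space is a polynomial ring on even classes.

**Assumption †.** The orientation of Fact 2.2 extends to $O(1)\times Spin(20)$, compatibly with restriction to common subgroups.

This is a special case of the conjecture in [LY, Section 2.3].

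### 2.3. The homotopy of tmf

**Fact 2.3** ([Ba], [BR], [Ma]).

1. The groups $\pi_0\mathrm{TMF}$ and $\pi_4\mathrm{TMF}$ are torsion-free, and $\pi_{23}\mathrm{tmf}=0$.
2. In the Adams–Novikov spectral sequence of $\mathrm{tmf}$ we have $E_2^{0,24}=\mathbb Z\{c_4^3,\Delta\}$. The classes $c_4^3$ and $24\Delta$ are permanent cycles.
3. Localized at $p=2$ or $3$, there is a class $\bar\kappa\in\pi_{20}\mathrm{tmf}$ of filtration 4 such that $d_5\Delta=\bar\kappa\nu\ne0$, up to a unit. For $p=3$ this class is usually called $\beta^2$.

## 3. The definition of the equivariant K3 class

### 3.1. Multiplication by $\Delta$

**Lemma 3.1.** *There is a class $\delta\in\pi_{24}\mathrm{TJF}_2$ with character $\Delta a^2$. There is also a $\mathrm{TMF}$-module map*
$$r\colon\mathrm{TJF}_2\to\mathrm{TMF}[-20]$$
*acting on characters by $\phi(\tau,z)\mapsto\Delta\,\phi(\tau,0)$.*

*Proof.* Let $\iota$ be the bottom cell of $C\nu$. Consider the ideal of integers $k$ for which $k\Delta\iota$ is the rationalization of a class in $\pi_{24}(\mathrm{tmf}\wedge C\nu)$. It contains 24. So it suffices to show that it contains a unit after localizing at $p=2$ and at $p=3$.

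Put $X=\mathrm{tmf}_{(p)}$. Let $I$ be the fiber of $S\to MU$, and let $X_s=X\wedge I^{\wedge s}$ be the Adams–Novikov tower. Lift $\bar\kappa$ to $\pi_{20}X_4$ and $\nu$ to $\pi_3I$, and let $b\in\pi_{23}X_5$ be their product.

Since $\pi_{23}X=0$, the class $b$ is the boundary of a class in $\pi_{24}(X/X_5)$. Let $f$ be the image of that class in $\pi_{24}(X/X_1)$. Then $f$ survives to $E_5$ and $d_5f=\bar\kappa\nu$. By Fact 2.3, $f=u\Delta+mc_4^3$ with $u$ a $p$-local unit.

The boundary of $f$ in $\pi_{23}X_1$ is the image of $b$. This is $\nu$ times a class in $\pi_{20}X_1$, so it vanishes in $X_1\wedge C\nu$. Therefore $f\iota$ lifts to $\pi_{24}(X\wedge C\nu)$. So does $c_4^3\iota$, and hence so does $u\Delta\iota$. This constructs $\delta$.

The Spanier–Whitehead dual of $C\nu$ is $C\nu[-4]$, and the dual of $\iota$ is the projection to the top cell, up to sign. We take $r$ to be the dual of $\pm\delta$. ∎

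### 3.2. Gauging $O(1)$

The cofiber sequence $S(L_{kw})_+\to S^0\to S^{L_{kw}}$ gives the transfer
$$t_k\colon\mathrm{TMF}^{C_k}[1]\to\mathrm{TMF}^{U(1)}.$$
Define $\mathrm{tr}\colon\mathrm{TMF}^{O(1)}\to\mathrm{TMF}$ as the desuspension of $t_2$ followed by the projection to the summand $\mathrm{TMF}[1]$ in Fact 2.1(2).

**Lemma 3.2.** *On characters, $\mathrm{tr}(g)=\frac12\sum_{\lambda,\mu}g(w_{\lambda\mu})$.*

*Proof.* Over $\mathbb C$, the map $t_k$ is the connecting homomorphism of
$$0\to\mathcal O_E\to[k]^*\mathcal O(e)\to[k]^*\mathcal O(e)|_{E[k]}\to0.$$
Up to a normalization independent of $k$, it sends $g$ to the class in $H^1(E,\mathcal O)$ of the principal parts $g(w_0)/k(w-w_0)$, for $w_0\in E[k]$. This group is identified with $\mathbb C$ by summing residues. Comparing $k=2$ with $k=1$ gives the formula. ∎

### 3.3. The map $\rho$ and the class $\mathcal K$

Consider the torus $U(1)^3$ with coordinates $(w,z,b)$, and put
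$$R=L_{w+z+b}+L_{w+z-b},\qquad U=L_{2w+z}-L_z+2L_{2w}.$$
The virtual representations
$$10L_w+R\qquad\text{and}\qquad 2L_z+2L_b+U+\mathbb C^6\tag{3.1}$$
both have complex dimension 12 and index $12w^2+4wz+2z^2+2b^2$. So Fact 2.2 identifies the corresponding twists.

We restrict this identification to $H=O(1)\times U(1)^2$. On $H$ we have $10L_w=20\sigma$ and $U=\mathbb C^2$.

**Definition 3.3.** The map $\rho$ is the composite
$$\begin{aligned}\mathrm{TMF}[20\sigma]^{O(1)}&\xrightarrow{\ \chi(R)\cdot\ }\mathrm{TMF}[20\sigma+R]^H\simeq\mathrm{TMF}[2L_z+2L_b+16]^H\\&\simeq\mathrm{TMF}^{O(1)}\otimes\mathrm{TJF}_2\otimes\mathrm{TJF}_2[16]\xrightarrow{\ \mathrm{tr}\otimes\mathrm{id}\otimes r\ }\mathrm{TJF}_2[-4].\end{aligned}$$

Next we recall two coevaluation maps from [LY, Sections 3 and 4]. The Euler class of $L_w\otimes\mathbb C^{10}$ and Fact 2.2 give a class in $\pi_0(\mathrm{TJF}_{10}\otimes\mathrm{TMF}[\overline V_{20}]^{SU(10)})$. Restricting $U(1)$ to $O(1)$, we obtain
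$$\mathcal F_{SU}\in\pi_0\big(\mathrm{TMF}[20\sigma]^{O(1)}\otimes\mathrm{TMF}[\overline V_{20}]^{SU(10)}\big).$$

The virtual representation $\overline\sigma\otimes\overline V_{20}$ of $O(1)\times Spin(20)$ has a string structure extending the one just used [LY, Section 4.1]. Under Assumption †, the Euler class of $\sigma\otimes V_{20}$ therefore gives
$$\mathcal F\in\pi_0\big(\mathrm{TMF}[20\sigma]^{O(1)}\otimes\mathrm{TMF}[\overline V_{20}]^{Spin(20)}\big).$$
The assumption is used only to define $\mathcal F$ and to compute its character.

**Definition 3.4.** We set $\mathcal K_{SU}=(\rho\otimes\mathrm{id})\mathcal F_{SU}$ and, under †, $\mathcal K=(\rho\otimes\mathrm{id})\mathcal F$.

## 4. The character formula

We compute characters on $\mathrm{TMF}[20\sigma]^{O(1)}$ using the extension $10L_w$ of $20\sigma$.

**Proposition 4.1.** *The map $\rho$ acts on characters by*
$$g\longmapsto\frac\Delta2\sum_{\lambda,\mu\in\{0,1\}}(-1)^{\lambda+\mu}q^{3\lambda^2/2}y^\lambda\,a(z+w_{\lambda\mu})^2\,g(w_{\lambda\mu}).$$
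*The same formula holds with parameters in a further torus.*

*Proof.* We follow Definition 3.3. The Euler class multiplies $g$ by $a(w+z+b)a(w+z-b)$. The identification (3.1) leaves the character unchanged. By (R), replacing $U$ with $\mathbb C^2$ multiplies the value at $w_{\lambda\mu}$ by $(-1)^{\lambda+\mu}q^{3\lambda^2/2}y^\lambda$. Finally, Lemma 3.2 takes half the sum of the four values, and Lemma 3.1 sets $b=0$ and multiplies by $\Delta$. ∎

**Lemma 4.2.** *The classes $\mathcal F_{SU}$ and, under †, $\mathcal F$ have values*
$$g(w_{\lambda\mu},x)=e^{2\pi i\lambda s}\prod_{j=1}^{10}a(x_j+w_{\lambda\mu}).$$

*Proof.* For $SU(10)$ we have $s=0$, and the formula follows from Facts 2.1 and 2.2.

For $Spin(20)$, restrict to $O(1)\times T$. Put $U'=L_{2w+s}-L_s-L_{2w}+\mathbb C$, and consider the virtual representation
$$\Theta=\sum_jL_{x_j+w}-\sum_jL_{x_j}-10L_w+\mathbb C^{10}-U'$$
of $U(1)\times T$. It has dimension zero and index $4sw-4sw=0$. Its restriction to $O(1)\times T$ is $\overline\sigma\otimes\overline V_{20}$.

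We claim that the string structure of $\Theta$ restricts to the one defining $\mathcal F$. We have $H^3(BO(1)\times BT;\mathbb Z)=0$, and restriction to $BO(1)$ is an isomorphism on $H^0(-;\mathbb Z/2)$ and $H^1(-;\mathbb Z/2)$. So the two structures can be compared on $BO(1)$. There both are restricted from $BU(1)$, where the structure is unique.

By naturality we may therefore compute on the torus $U(1)\times T$. The Euler class has character $\prod a(x_j+w)$, and the orientation preserves it. By (R), replacing $U'$ with zero contributes the factor $e^{2\pi i\lambda s}$. ∎

*Proof of Theorem 1.1.* Set $x_{11}=x_{12}=z$. By Proposition 4.1 and Lemma 4.2, the character of either class is
$$\frac\Delta2\sum_{\lambda,\mu}(-1)^{\lambda+\mu}\prod_{j=1}^{12}q^{\lambda^2/8}e^{\pi i\lambda x_j}\,a(x_j+w_{\lambda\mu}).$$
The half-period formulas read
$$\theta_1(z+\tfrac12)=\theta_2(z),\qquad q^{1/8}y^{1/2}\theta_1(z+\tfrac\tau2)=i\theta_4(z),\qquad q^{1/8}y^{1/2}\theta_1(z+\tfrac{\tau+1}2)=\theta_3(z).$$
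Since $i^{12}=1$ and $\Delta/\eta^{36}=\eta^{-12}$, the character is $\Phi$.

The $\theta_1$- and $\theta_2$-terms of $\Phi$ are $O(q)$. Expanding the other two gives
$$\Phi=2y+\sum_{j=1}^{10}\big(e^{2\pi ix_j}+e^{-2\pi ix_j}\big)+2y^{-1}+O(q).\tag{4.1}$$
Weak Jacobi forms of weight 0 and index 1 are multiples of $\phi_{0,1}$. Hence $\Phi(\tau,z,0)=2\phi_{0,1}$.

Thus the underlying class $\rho(\chi(20\sigma))$ has the same character as $[K3]$. Consider the exact sequence
$$\pi_1\mathrm{TMF}\xrightarrow{\nu}\pi_4\mathrm{TMF}\to\pi_4\mathrm{TJF}_2\to\pi_0\mathrm{TMF}.$$
By Fact 2.3(1), the first map is zero and $\pi_4\mathrm{TJF}_2$ is torsion-free. So the character determines the class, and $\rho(\chi(20\sigma))=[K3]$. ∎

## 5. Applications

### 5.1. Four-plane preserving subgroups

*Proof of Corollary 1.2.*† The group $Co_0$ is perfect and has trivial Schur multiplier, so it lifts uniquely to $Spin(24)$. Suppose that $G$ fixes a four-plane $\Pi$ pointwise, and choose an orientation of $\Pi^\perp$. The lift maps $G$ into $Spin(\Pi^\perp)=Spin(20)$. We restrict $\mathcal K$ along this map. The twist $\overline V_{20}$ becomes the reduced Leech representation.

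Let the lift of $g\in G$ be conjugate to $x\in T$. The twined genus at $g$ is then $\Phi(\tau,z,x)$. Put
$$\eta_{\pm g}(\tau)=q\prod_{m\ge1}\det\nolimits_{\mathbb R^{24}}(1\mp q^mg),\qquad C=4\prod_j2\cos\pi x_j,\qquad D=-\prod_j2\sin\pi x_j.$$
The product expansions of the $\theta_i$ turn (1.1) into
$$\frac12\left(\frac{\theta_3(z)^2}{\theta_3(0)^2}\frac{\eta_{-g}(\tau/2)}{\eta_{-g}(\tau)}-\frac{\theta_4(z)^2}{\theta_4(0)^2}\frac{\eta_g(\tau/2)}{\eta_g(\tau)}-\frac{\theta_2(z)^2}{\theta_2(0)^2}\,C\eta_{-g}(\tau)-\frac{\theta_1(z)^2}{\eta^6}\,D\eta_g(\tau)\right).$$
This is the function $\phi_g$ of [DM]. Reversing the orientation of $\Pi^\perp$ changes the sign of $D$, which is the sign choice made there. ∎

### 5.2. A characterization of $\Phi$

Call $\phi(\tau,z,x)$ *admissible* if it is a weakly holomorphic Jacobi form with the same transformation laws as $\Phi$ and with integral Fourier coefficients. The form $\Phi$ is admissible, as one sees by pairing its terms $i=1,2$ and $i=3,4$.

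As a function of $x$, an admissible form is a level one theta function for $D_{10}$. These form a four-dimensional space with basis $\Theta_1,\dots,\Theta_4$. We write
$$\phi=\sum_{i=1}^4A_i(\tau,z)\,\Theta_i(x),\qquad f_i=A_i\,\theta_i(0)^{10}\quad(i=2,3,4).$$
The coefficients of $e^{2\pi i\langle\ell,x\rangle}$, for $\ell=0$, $\ell=(1,0,\dots,0)$ and the two types of half-spin weight, are
$$A_3+A_4,\qquad q^{1/2}(A_3-A_4),\qquad q^{5/4}(A_2\pm A_1).\tag{5.1}$$

The group $SL_2(\mathbb Z)$ preserves the line spanned by $\Theta_1$ and permutes the three functions $\Theta_i/\theta_i(0)^{10}$. It therefore permutes the $f_i$, acting in weight 0 and index 1.

Each $g_i=f_i/a^2$ is an elliptic function of $z$ with at most a double pole at the origin. So
$$g_i=\alpha_i(\tau)+\beta_i(\tau)P,\qquad P=\frac{\wp}{(2\pi i)^2}-\frac1{12}=\frac y{(1-y)^2}+\sum_{m\ge1}\sum_{d\mid m}d\,(y^d-2+y^{-d})\,q^m.\tag{5.2}$$
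Here $\beta_i=f_i(\tau,0)$ and $\alpha_ia^2=f_i-\beta_ia^2P$. The series $a^2$ and $a^2P$ are integral, and the coefficient of $y$ in $a^2$ is a unit of $\mathbb Z[[q]]$. Hence any divisibility of the coefficients of $f_i$ passes to $\alpha_i$ and $\beta_i$.

**Proposition 5.1.** *The admissible forms with expansion (4.1) are exactly*
$$\Phi+m\,\theta_1(z)^2\Theta_1/\eta^{12},\qquad m\in\mathbb Z.$$
*Under †, each of them is the character of a $Spin(20)$-equivariant refinement of $[K3]$.*

The values $m=0$ and $m=-1$ correspond to the two orientations.

*Proof.* Apply the decomposition above to $\phi-\Phi=O(q)$. By (5.1), each $f_i$ vanishes at $q=0$.

The elementary symmetric functions of the $\beta_i$ are then cusp forms of weight 0, so $\beta_i=0$. Those of the $\alpha_i$ are cusp forms of weights 2, 4 and 6, so $\alpha_i=0$.

What remains is $\Delta\,\psi(\tau,z)\prod a(x_j)$, where $\psi$ is a weak Jacobi form of weight $-2$ and index 1. Thus $\psi=ma^2$, and integrality gives $m\in\mathbb Z$.

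Finally, $\Delta a(z)^2\prod a(x_j)=\theta_1(z)^2\Theta_1/\eta^{12}$ is the character of $\delta\otimes\chi(V_{20})$. This class restricts to zero on the trivial subgroup of $Spin(20)$. ∎

### 5.3. The rank twenty is maximal

**Proposition 5.2.** *If $\phi$ is admissible and $\phi(\tau,z,0)=2\phi_{0,1}$, then $A_1\neq0$.*

*Proof.* Suppose that $A_1=0$. We have $\theta_2(0)^{10}\in2^{10}q^{5/4}\mathbb Z[[q]]$. So (5.1) shows that the series
$$2^{-10}f_2,\qquad 2f_3,\qquad 2f_4\tag{5.3}$$
have integral coefficients. Setting $x=0$ gives
$$g_2+g_3+g_4=2\phi_{0,1}/a^2=2X,\qquad X=1+12P.\tag{5.4}$$
We compare the 2-adic valuations of the two sides at points of order three.

Let $z_0=(\lambda\tau+\mu)/3$ run over the four nonzero 3-torsion points modulo sign, and put $\Lambda=\mathbb Z[\frac13,e^{2\pi i/3}]$. By (5.2), $P(z_0)\in\Lambda[[q^{1/3}]]$.

Consider Weber's functions
$$u_2=2^{12}q\prod_{m\ge1}(1+q^m)^{24},\quad u_3=-q^{-1/2}\prod_{m\ge1}(1+q^{m-1/2})^{24},\quad u_4=q^{-1/2}\prod_{m\ge1}(1-q^{m-1/2})^{24}.$$
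They are the roots of $(u+16)^3=ju$, and $SL_2(\mathbb Z)$ permutes them in the same way as the $g_i$. The twelve functions
$$h_{i,z_0}=\frac{\big(2g_i(\tau,z_0)\big)^{12}}{\Delta^2\,u_i^{11}}$$
are holomorphic on the upper half plane, have weight zero, and are permuted by $SL_2(\mathbb Z)$.

By (5.3) their expansions lie in $\Lambda((q^{1/6}))$. For $i=2$, the factor $(2^{11})^{12}$ in the numerator cancels the factor $(2^{12})^{11}$ in the denominator. Their elementary symmetric functions therefore belong to $\Lambda[j]$, and each $h_{i,z_0}$ is integral over $\Lambda[j]$.

Now fix $\tau$ with $j(\tau)=256$, a sixth root $d$ of $\Delta(\tau)$, and a valuation $v$ on $\overline{\mathbb Q}$ with $v(2)=1$. The numbers $u_i/16$ satisfy $(t+1)^3=t$, so they are units and $v(u_i)=4$. From $v(h_{i,z_0})\ge0$ we get
$$v\big(g_i(z_0)/d\big)\ge\tfrac{44}{12}-1=\tfrac83.$$
By (5.4), $v(X(z_0)/d)\ge\frac53$ at each of the four points. Hence
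$$v\Big(\prod_{z_0}X(z_0)/d\Big)\ge\tfrac{20}3.$$

On the other hand, the $X(z_0)$ are the roots of the 3-division polynomial
$$X^4-6c_4X^2+8c_6X-3c_4^2.$$
Their product is $-3c_4^2$. Since $(c_4^2/d^4)^3=j^2=2^{16}$, the valuation above equals $\frac{16}3$. This is a contradiction. ∎

For $\Phi$ itself, $f_2$ is divisible by exactly $2^9$. The same estimate then gives the lower bound $\frac{16}3$, so $\Phi$ attains it.

*Proof of Theorem 1.3.* By restriction we may assume $n=21$. The character of such a class is admissible, by Fact 2.1(4), and equals $2\phi_{0,1}$ at $x=0$. The Weyl group of $Spin(21)$ contains the reflection $x_1\mapsto-x_1$, which fixes $\Theta_2,\Theta_3,\Theta_4$ and negates $\Theta_1$. So $A_1=0$, contradicting Proposition 5.2. ∎
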